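\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem*}{Main Theorem}

\renewcommand{\P}{\mathbb P}
\newcommand{\of}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ETR}{\mathrm{ETR}}
\newcommand{\GBC}{\mathrm{GBC}}

\title{Game values commute with forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Woodin proved that pre-tame class forcing preserves open class determinacy and each principle $\ETR_\Gamma$, that it preserves $\ETR$ when it is countably strategically closed, and that in the first and last cases it creates no new class well-order types. We give a short self-contained proof, based on the fact that game values commute with forcing. The method also shows that $\ETR$ is preserved by all set forcing. This includes the forcing to add a Cohen real, a case they left open.
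\end{abstract}

\maketitle

\section{Introduction}

Two central principles between G\"odel--Bernays and Kelley--Morse set theory are elementary transfinite recursion $\ETR$ and the determinacy of open class games. Gitman and Hamkins~\cite{GH} showed that the first is equivalent to clopen class determinacy, and by work of Hachtman~\cite{Hachtman} and Sato~\cite{Sato20} the second is strictly stronger. Hamkins and Woodin~\cite{HW} investigated whether these principles survive forcing, with the following result.

\begin{maintheorem*}[Hamkins and Woodin]
Assume $\GBC^-$ in $V$, and let $V[G]$ be an extension by a pre-tame class forcing $\P$.
\begin{enumerate}
\item If open class determinacy holds in $V$, then it holds in $V[G]$, and each class well-order of $V[G]$ is isomorphic to one from $V$.
\item If $\Gamma$ is a class well-order of $V$ and $\ETR_\Gamma$ holds in $V$, then $\ETR_\Gamma$ holds in $V[G]$.
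\item If $\ETR$ holds in $V$ and $\P$ is countably strategically closed, then $\ETR$ holds in $V[G]$, and each class well-order of $V[G]$ is isomorphic to one from $V$.
\end{enumerate}
\end{maintheorem*}

Their proof, the only one we know of, uses three auxiliary games and an auxiliary tree. Strategies are carried into the extension move by move, for each player in turn. Two further constructions rank new well-founded relations by old well-orders, and these rankings are then refined to isomorphisms. Both directions of the Gitman--Hamkins equivalence are invoked.

We shall replace this apparatus by one identity. The game values of an open game are generated by iterating an operator $\partial$. A game in $V[G]$ gives rise to a game on names in $V$, with its own operator $\partial^*$, and the forcing clauses for $\forall$ and $\exists$ say precisely that
$$(\partial^*X)^G=\partial(X^G).$$
So the values computed in $V$ are names for the values in $V[G]$. No play needs to be simulated in the extension. No ranking needs to be built or refined either, since the values in the game of descending through a well-order already form an isomorphism with an initial segment. We quote only the Kleene--Brouwer ordering and the basic facts about pre-tame forcing.

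Several ingredients are borrowed. The game on names is essentially one of the games of~\cite{HW}, where the Kleene--Brouwer order is also the source of ground-model well-orders. Statement~(2) and its short proof, which we keep, are credited there to Gitman and Hamkins. Game values are classical (see~\cite[\S1]{GH}), and Sato~\cite{Sato20} has studied open determinacy as a dichotomy for inductive definitions.

We also prove two supplements. First, Hamkins and Woodin asked whether adding a Cohen real preserves $\ETR$, and whether it can create new class well-order types over a model of $\ETR$. Theorem~\ref{Theorem.Set-forcing} shows that statement~(3) holds for all set forcing.

The second supplement concerns genericity. The argument in~\cite{HW} for preserving open determinacy shows that densely many conditions force a given game to be determined, and so does ours in section~\ref{Section.Open}. These conditions are singled out by a class quantifier, however, and it is not evident that they include a dense class of the ground model. Section~\ref{Section.Generic} gives an additional argument, which shows that the conclusion holds for every generic filter. All the other parts of the main theorem are proved for every generic filter from the start.

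\section{Background on class recursion and class forcing}

We work throughout in $\GBC^-$, that is, G\"odel--Bernays set theory without power set, but with collection and with a class bijection between the universe and $\Ord$. This bijection is used tacitly to make choices. A class linear order is a \emph{well-order} if it has no descending $\omega$-sequence, and first-order induction along such an order is valid. If $T$ is a class tree of finite sequences with no infinite branch, then the \emph{Kleene--Brouwer order} is a well-order of $T$ in which every sequence lies above its proper extensions.

For $S\of\Gamma\times V$, write $S_\gamma$ for the section at $\gamma$ and $S\restrict\gamma$ for the part of $S$ with first coordinate below $\gamma$. The principle $\ETR_\Gamma$ provides, for each first-order $\varphi$ and class $Z$, a class $S$ with $S_\gamma=\set{x\mid\varphi(x,S\restrict\gamma,Z)}$ for all $\gamma\in\Gamma$. The principle $\ETR$ asserts this for all class well-orders $\Gamma$.

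Fix a pre-tame class forcing $\P$. A filter $G$ is \emph{generic} if it meets every dense class of $V$. A \emph{class name} is a class $X$ of pairs $\pair{\dot x,p}$, each consisting of a name and a condition, and the classes of $V[G]$ are the interpretations
$$X^G=\set{\dot x^G\mid\pair{\dot x,p}\in X\text{ for some }p\in G}.$$
We use two standard facts, which go back to Stanley; see~\cite[theorems~1.12 and~2.4]{HKS}.
\begin{itemize}
\item The extension $V[G]$ satisfies $\GBC^-$, has the same ordinals as $V$, and contains the classes of $V$. (Global choice is inherited by ordering sets according to their first names.)
\item The forcing theorem holds. That is, the atomic forcing relation is a class of $V$, and a first-order statement holds in $V[G]$ exactly when some condition in $G$ forces it.
\end{itemize}
By the usual forcing clauses, the relation $p\forces\varphi(\dot x,X)$ is then first-order for each first-order $\varphi$, uniformly in the class name $X$. If the sections of $S$ are class names, then the sequence of their interpretations has the name
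$$\widetilde S=\set{\pair{\mathrm{op}(\check\gamma,\dot x),p}\mid\pair{\dot x,p}\in S_\gamma},$$
where $\mathrm{op}$ forms the canonical name for an ordered pair.

A class well-order $\Gamma$ of $V$ remains a well-order in $V[G]$. Indeed, replacement in $V[G]$, applied with the enumeration of $V$, shows that any $\omega$-sequence from $\Gamma$ is contained in a set of $V$. On that set, $\Gamma$ is isomorphic to an ordinal.

Finally, $\P$ is \emph{countably strategically closed} if, when two players take turns extending a descending $\omega$-sequence of conditions, the second has a strategy ensuring that the sequence has a lower bound.

\section{Background on game values}

A \emph{graph} is a class of nodes with a binary class relation $\to$. In the game from a node $a$, two players, Closed and Open, take turns moving a token along the edges, with Closed moving first. A player who is stuck loses, and Closed wins all infinite plays. We say that a player \emph{wins from $a$} if that player has a winning strategy.

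This is an open game, and every open class game can be put in this form. Take the finite positions as nodes, and prefix a dummy move if the open player is to begin. Then delete the edges out of those positions where the closed player is to move and all continuations are lost for him. Thus \emph{open class determinacy} says that in every graph, from every node, one of the players wins.

For a class $X$ of nodes, let
$$\partial X=\set{x\mid\text{every successor of $x$ has an edge into $X$}}.$$
This operator is monotone. The \emph{hierarchy} of the graph along a class well-order $\Gamma$ is the sequence $W$, unique if it exists, such that
$$W_\gamma=\partial W_{<\gamma},\qquad\text{where }W_{<\gamma}=\bigcup_{\delta<\gamma}W_\delta.$$
The \emph{value} of $x$ along $\Gamma$ is the least $\gamma$ with $x\in W_\gamma$, if there is one. Say that \emph{hierarchies exist} if every graph has a hierarchy along every class well-order. This is an instance of $\ETR$.

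\begin{theorem}\label{Theorem.Values}
In any graph:
\begin{enumerate}
\item Open wins from every node that has a value.
\item If hierarchies exist and a single strategy wins for Open from all nodes of a class $B$, then there is a class well-order along which all nodes of $B$ have values.
\item Closed wins from $a$ if and only if there is a class $C$ with $\partial C\of C$ and $a\notin\partial C$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), Open can answer every move from a node with a value by moving to a node of smaller value.

For (2), let $T$ be the tree of finite plays that start in $B$ and follow the strategy. It has no infinite branch, so we may take the hierarchy $W$ along its Kleene--Brouwer order. If Closed is to move at $t\in T$, then the last node of $t$ lies in $W_t$. This follows by induction on $t$, since any move and the strategy's reply extend $t$ to some $t'<t$.

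For (3), suppose we have such a $C$. From a node outside $\partial C$, Closed can move to a node with no edge into $C$. Any reply is again outside $\partial C$, so he is never stuck. Conversely, given a winning strategy for Closed, let $C$ consist of the nodes that he never faces when following it from $a$. At any node outside $C$ the strategy supplies a move with no edge into $C$. So $\partial C\of C$, and $a\notin C$.
\end{proof}

Values also measure well-orders. Given a class well-order $\Lambda$, adjoin a new largest element $a$. The \emph{descent graph} has two nodes $x$ and $x'$ for each $x\leq a$, with edges $x\to y'$ for $y<x$ and edges $y'\to y$. Every play from $a$ ends with Closed stuck.

\begin{observation}\label{Observation.Descent}
If $a$ has value $\gamma$ along $\Gamma$ in the descent graph, then $\Lambda$ is isomorphic to the initial segment of $\Gamma$ below $\gamma$.
\end{observation}

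\begin{proof}
For $x\leq a$, we have $x\in W_\delta$ exactly when every $y<x$ is in $W_{<\delta}$. So each $x\leq a$ has a value, namely the least strict upper bound of the values of the elements below it. The value map is therefore increasing, and it skips no element below $\gamma$.
\end{proof}

Open determinacy implies that hierarchies exist. Over $\GBC$ this is contained in~\cite{GH}. Here is a direct proof in $\GBC^-$, using a choice of sides as in Steel's argument in second-order arithmetic~\cite[theorem~V.8.7]{Simpson}.

\begin{theorem}\label{Theorem.Sides}
Assume open class determinacy.
\begin{enumerate}
\item Every graph has a class $K\of\partial K$ such that each node outside $K$ has an edge into $K$.
\item Hierarchies exist.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let player I name a node and player II decide who will move the token first from it. A player who is stuck loses, and II wins all infinite plays. A winning strategy for I would win in finitely many moves from the named node both as first mover and as second mover. This is impossible, since the two could be played against each other. So II has a winning strategy. Let $K$ consist of the nodes from which I is to move the token in some play following it. Since II is never stuck, $K\of\partial K$. If I names a node outside $K$, then II must elect to move first, and moves into $K$.

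For (2), given a graph and a class well-order $\Gamma$, apply (1) to the graph with edges
$$\pair{x,\gamma,0}\to\pair{y,\gamma,1}\ \text{ for }x\to y,\qquad
\pair{y,\gamma,1}\to\pair{z,\delta,0}\ \text{ for }y\to z\text{ and }\delta<\gamma.$$
This graph has no infinite path. An edge within $K$ could be continued within $K$ forever, as $K\of\partial K$, so there is no such edge. Thus a node is in $K$ exactly when it has no edge into $K$. Applying this twice shows that the classes $W_\gamma=\set{x\mid\pair{x,\gamma,0}\in K}$ satisfy $W_\gamma=\partial W_{<\gamma}$.
\end{proof}

\section{Preservation of open determinacy}\label{Section.Open}

Consider a graph in the extension, and fix a name for its edge relation. By adding isolated nodes, we may assume that every set is a node. The \emph{name graph} is the graph in $V$ whose nodes are the pairs $\pair{\dot x,p}$, with
$$\pair{\dot x,p}\to\pair{\dot y,q}\quad\text{if and only if}\quad q\leq p\ \text{ and }\ q\forces\dot x\to\dot y.$$
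Write $\partial^*$ for its operator. A class of nodes of the name graph is the same thing as a class name. Call such a class $X$ \emph{downward closed} if $\pair{\dot x,p}\in X$ and $q\leq p$ imply $\pair{\dot x,q}\in X$. Every class of the form $\partial^*X$ is downward closed, since strengthening the condition of a node only removes successors.

\begin{theorem}\label{Theorem.Commute}
If $X$ is downward closed, then
$$\pair{\dot x,p}\in\partial^*X\quad\text{if and only if}\quad p\forces\dot x\in\partial X.$$
Consequently $(\partial^*X)^G=\partial(X^G)$. If $W$ is the hierarchy of the name graph along $\Gamma$, then the classes $W_\gamma^G$ form the hierarchy along $\Gamma$ of the graph in $V[G]$.
\end{theorem}

\begin{proof}
Let $D_{\dot y}$ be the class of conditions $r$ such that $r\forces\dot y\to\dot z$ for some $\dot z$ with $\pair{\dot z,r}\in X$. Because $X$ is downward closed, a condition forces that $\dot y$ has an edge into $X$ just when $D_{\dot y}$ is dense below it. So $p\forces\dot x\in\partial X$ just when $D_{\dot y}$ is dense below $q$ for every successor $\pair{\dot y,q}$ of $\pair{\dot x,p}$. These successors form a downward closed class, so it is equivalent to require merely that $D_{\dot y}$ have a member below each such $q$. This says that $\pair{\dot x,p}\in\partial^*X$.

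The equation now follows from the forcing theorem. For the last assertion, apply it to the downward closed classes $W_{<\gamma}$.
\end{proof}

\begin{corollary}\label{Corollary.Transfer}
Assume that hierarchies exist in $V$.
\begin{enumerate}
\item If Open wins from $\pair{\dot a,p}$, then $p$ forces that $\dot a$ has a value along a class well-order of $V$, and hence that Open wins from $\dot a$.
\item If Closed wins from $\pair{\dot a,p}$, then some $q\leq p$ forces that Closed wins from $\dot a$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, theorem~\ref{Theorem.Values} gives a hierarchy $W$ with $\pair{\dot a,p}\in W_\gamma$ for some $\gamma$. Then $\dot a^G\in W_\gamma^G$ whenever $p\in G$, and theorem~\ref{Theorem.Commute} applies.

In the second case, theorem~\ref{Theorem.Values} gives $C$ with $\partial^*C\of C$ and $\pair{\dot a,p}\notin\partial^*C$. Replacing $C$ by $\partial^*C$, we may assume that $C$ is downward closed. By theorem~\ref{Theorem.Commute}, it is forced that $\partial C\of C$, and some $q\leq p$ forces $\dot a\notin\partial C$. Now apply theorem~\ref{Theorem.Values}(3) in the extension.
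\end{proof}

\begin{theorem}\label{Theorem.Open}
Assume open class determinacy in $V$. Then $\P$ forces open class determinacy, and each class well-order of $V[G]$ is isomorphic to one from $V$.
\end{theorem}

\begin{proof}
Hierarchies exist by theorem~\ref{Theorem.Sides}, and one of the players wins from each node $\pair{\dot a,p}$ of any name graph. By corollary~\ref{Corollary.Transfer}, every $p$ therefore has an extension forcing that the game from $\dot a$ is determined.

Given a class well-order in $V[G]$, take $p\in G$ forcing that our graph is the descent graph of a well-order, with top node $\dot a$. No extension of $p$ forces that Closed wins from $\dot a$, so Open wins from $\pair{\dot a,p}$. Hence $\dot a^G$ has a value along a class well-order of $V$, and observation~\ref{Observation.Descent} gives the isomorphism.
\end{proof}

\section{Preservation of elementary transfinite recursion}

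Statement~(2) of the main theorem is proved by performing the given recursion on names, just as in~\cite{HW}.

\begin{theorem}[Gitman and Hamkins]\label{Theorem.Fixed-length}
If $\ETR_\Gamma$ holds in $V$, then it holds in $V[G]$.
\end{theorem}

\begin{proof}
Given a formula $\varphi$ and a class name $\dot Z$, use $\ETR_\Gamma$ in $V$ to obtain $S$ with
$$S_\gamma=\bigl\{\,\pair{\dot x,p}\bigm|p\forces\varphi\bigl(\dot x,\widetilde{S\restrict\gamma},\dot Z\bigr)\,\bigr\}.$$
By the forcing theorem, $\widetilde S^{\,G}$ solves the recursion given by $\varphi$ and $\dot Z^G$.
\end{proof}

For statement~(3), the closure strategy does the work that determinacy did before.

\begin{theorem}\label{Theorem.Closed}
If $\ETR$ holds in $V$ and $\P$ is countably strategically closed, then each class well-order of $V[G]$ is isomorphic to one from $V$, and $\ETR$ holds in $V[G]$.
\end{theorem}

\begin{proof}
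Again let $p\in G$ force that our graph is the descent graph of the given well-order, with top node $\dot a$. Open wins from $\pair{\dot a,p}$ as follows. When Closed moves to $\pair{\dot y,q}$, the condition $q$ forces that $\dot y$ has a successor, so some $q'\leq q$ forces $\dot y\to\dot z$ for some $\dot z$. Open submits $q'$ to the closure strategy as its opponent's next move, receives an answer $r\leq q'$, and moves to $\pair{\dot z,r}$. She is never stuck. Nor can the play be infinite, for its conditions would have a lower bound, forcing an infinite path in the descent graph.

Corollary~\ref{Corollary.Transfer} and observation~\ref{Observation.Descent} now give an isomorphism with a class well-order $\Gamma$ of $V$. Recursions can be transported along this isomorphism, so $\ETR$ in $V[G]$ follows from theorem~\ref{Theorem.Fixed-length}.
\end{proof}

The next theorem is not needed for the main theorem. It holds because, for set forcing, one can descend through a named well-order without ever strengthening the condition.

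\begin{theorem}\label{Theorem.Set-forcing}
If $\ETR$ holds in $V$ and $\P$ is a set, then each class well-order of $V[G]$ is isomorphic to one from $V$, and $\ETR$ holds in $V[G]$.
\end{theorem}

\begin{proof}
Take $p$ and $\dot a$ as in the previous proof. Let $T$ be the tree generated by the sequences $t=\pair{q,\dot x_0,\ldots,\dot x_n}$ such that $q\leq p$ forces $\dot a=\dot x_0>\cdots>\dot x_n$ in the named well-order. There is no infinite branch, since its first entry would force an infinite descent. Let $W$ be the hierarchy of the name graph along the Kleene--Brouwer order of $T$. By theorem~\ref{Theorem.Commute}, it names the hierarchy of the descent graph.

We claim that there is no such $t$ for which $q\forces\dot x_n\notin W_t$. Otherwise, take the least one. Then $q$ forces that some element below $\dot x_n$ lies outside $W_{<t}$. By mixing names over a maximal antichain, we obtain a single name $\dot y$ which $q$ forces to be such an element. Appending $\dot y$ to $t$ gives $t'<t$ with $q\forces\dot y\notin W_{t'}$, a contradiction.

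Taking $t=\pair{q,\dot a}$, we see that no $q\leq p$ forces $\dot a$ to lack a value along this order. So $p$ forces that it has one, and we finish as before.
\end{proof}

The general form of the question in~\cite{HW} is left open by these arguments.

\begin{question}
Does every pre-tame class forcing preserve $\ETR$?
\end{question}

\section{Arbitrary generic filters}\label{Section.Generic}

It remains to see that open determinacy holds in $V[G]$ for every generic $G$, rather than merely being forced. We show that under open determinacy the computation of game values always terminates. The proof compares two positions by playing them simultaneously, as in Smith's conjunctive compounds~\cite{Smith} and in stage comparison~\cite{Moschovakis}. It is close in spirit to Sato's construction of least fixed points~\cite{Sato15}, and we make no claim of priority for the statement.

\begin{theorem}\label{Theorem.Termination}
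Assume open class determinacy. Then every graph has a hierarchy whose union $U$ satisfies $\partial U\of U$.
\end{theorem}

\begin{proof}
Form the product graph, in which $\pair{x,y}\to\pair{x',y'}$ when $x\to x'$ and $y\to y'$, and take $K$ for it as in theorem~\ref{Theorem.Sides}. Closed wins from any node with an edge into $K$, by returning to $K$ at every turn. This applies to all nodes outside $K$ and to all successors of nodes in $K$. So if Open wins from a node of the product, then that node is in $K$ and none of its predecessors is.

In the original graph, let $\tau$ direct Open to move from $y$ to the first successor $z$ with $\pair{z,y}\in K$, resigning if there is none. The nodes from which $\tau$ wins form a class $B$, because plays are sets. By theorem~\ref{Theorem.Values}, they all have values along some $\Gamma$. Adjoin a largest element $\infty$ to $\Gamma$, let $W$ be the hierarchy along the resulting order, and put $U=W_{<\infty}$. It suffices to show that $\tau$ reduces values, for then
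$$\partial U=W_\infty\of B\of U.$$

Notice first that if $x\in W_\gamma$ and $y$ has no edge into $W_{<\gamma}$, then Open wins from $\pair{x,y}$, and symmetrically from $\pair{y,x}$. Indeed, suppose Closed moves to $\pair{x',y'}$. Then $x'$ has a successor $x''\in W_\delta$ for some $\delta<\gamma$. Since $y'\notin W_\delta$, it has a successor $y''$ with no edge into $W_{<\delta}$. By moving to $\pair{x'',y''}$, Open restores the situation with a smaller index.

Now suppose that $y$ has a successor $y'\in W_\gamma$, with $\gamma$ least possible, and let $z$ be any successor of $y$. If $z\in W_\gamma$, then Open wins from $\pair{z,y}$, so $\pair{z,y}\in K$. If $z\notin W_\gamma$, then $z$ has a successor $z'$ with no edge into $W_{<\gamma}$. In this case Open wins from $\pair{z',y'}$, so its predecessor $\pair{z,y}$ is not in $K$. Thus $\tau$ moves from $y$ to a successor of least value, as required.
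\end{proof}

\begin{corollary}
If open class determinacy holds in $V$, then it holds in $V[G]$ for every generic filter $G\of\P$.
\end{corollary}

\begin{proof}
Given a graph in $V[G]$, apply theorem~\ref{Theorem.Termination} to its name graph. By theorem~\ref{Theorem.Commute}, every node in $U^G$ has a value, and $\partial(U^G)=(\partial^*U)^G\of U^G$. By theorem~\ref{Theorem.Values}, Open wins from the nodes in $U^G$ and Closed wins from all the others.
\end{proof}

\end{document}
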